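# Polynomial truncations and spurious relevant directions at the Wilson-Fisher fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Critical exponents are often extracted from Wetterich's equation by truncating the potential to a polynomial and raising its degree. We study the limit of large degree for one scalar field in three dimensions, in the local potential approximation with the optimized regulator.

First the untruncated fixed point is analyzed for real and complex fields. Then we prove that, at every large order $N$, the stability matrix near this fixed point has at least $cN$ relevant eigenvalues, which are not real and have size $N^2$. Therefore no sequence of truncated fixed points with one relevant direction converges to the Wilson-Fisher one. The same obstruction to convergence is proved for expansions around any fixed nonzero field, with at most countably many exceptions. No numerical input is used.

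## Introduction and plan of the paper

The lecture notes [1] end with a computation of the Wilson-Fisher fixed point from Wetterich's equation [2]. It uses the local potential approximation (LPA), Litim's regulator [3] and an expansion in powers of the field. The notes ask whether the fixed point, its uniqueness, its number of relevant directions and its exponents survive as the degree grows. At the orders considered there, one fixed point persists, with a single relevant direction and a stable exponent $\nu$. Here we consider arbitrarily high orders.

The expansion goes back to [4], and the closest earlier work is by Morris [5]. For a sharp cutoff, he computed truncations up to order 25 and located the complex singularities of the potential numerically. From this he argued that the approximations eventually stop improving, and he expected the same for smooth cutoffs. He also noticed that spurious fixed points tend to have many relevant directions, whereas his best approximations had just one at every order but one. Expanding around a nonzero field gives better, but still limited, numerical accuracy [6].

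Litim [7] later attributed the poor convergence to the sharp cutoff, and found rapid convergence up to order 20 with the optimized regulator. For that regulator the fixed point and its complex singularities have been studied numerically in [8, 9]. Related failures have been found for truncated Dyson-Schwinger equations [10] and for the expansion in derivatives [11], but neither concerns the field expansion within the LPA. To our knowledge its large-order behavior has not been decided by a proof.

We show that the optimized truncations fail too, and that the failure occurs at the physical fixed point itself. Even when the stability matrix is evaluated on the *exact* couplings, a positive fraction of its eigenvalues are relevant. These eigenvalues are artifacts, since the untruncated linear problem is of Sturm-Liouville type, with real spectrum and finitely many relevant directions, see e.g. [12].

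The first part deals with the untruncated equation. Non-Gaussian fixed points were constructed by Felder [13] for an equation that is equivalent to ours by a Legendre transform [14]. We give a short existence proof because we need some bounds that come with it, and then we control the solution in its whole disc of convergence. The second part deals with truncations, and contains the main results, Theorems 5, 6 and 10. The exercises are checks of our conventions, and no proof depends on them.

# Part I: Fixed points without truncation

A truncation only knows Taylor coefficients, and these are governed by complex values of the field. We start from real values and then move to complex ones.

## 1. The local potential approximation

### 1.1 Generalities

In $D=3$, with $\eta=0$ and after absorbing a factor $6\pi^2$ in the dimensionless field and potential, the flow of [1] reads
$$
\partial_t u=-3u+\tfrac12\phi\,u'+\frac1{1+u''}\,. \tag{1}
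$$
A prime always denotes $d/d\phi$. For $\sigma\neq0$, let $u_\sigma$ be the even stationary solution, analytic near zero, with $1+u''(0)=\sigma$. In the notation of [1], $\sigma=1+\tilde m^2$. We call $r_0$ its radius of convergence. For real $\sigma$, we call $(-\phi_+,\phi_+)$ the largest real interval to which it continues analytically, so that $\phi_+\ge r_0$.

For any stationary solution define
$$
W=\frac1{1+u''}=3u-\tfrac12\phi u'\,,\qquad x=\phi+u'\,,\qquad b=\tfrac52x-2\phi\,,\qquad s=\frac W\phi\,. \tag{2}
$$
Wherever $u$ is analytic, $W$ is analytic and nonzero. Differentiating, we find
$$
x'=\frac1W\,,\qquad W'=b-\frac\phi{2W}\,,\qquad W''=\frac2W-2+\frac{\phi\,W'}{2W^2}\,. \tag{3}
$$
In particular $u_\sigma$ has $W=\sigma^{-1}-(1-\sigma)\phi^2+O(\phi^4)$.

The variable $x$ is the Legendre-transformed field of [14]. Taking it as independent variable makes the equations polynomial:
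$$
\phi_x=W\,,\qquad W_x=bW-\tfrac12\phi\,,\qquad s_x=-s^2+bs-\tfrac12\,. \tag{4}
$$

### 1.2 Singular points

Solutions are known to have movable square-root singularities [8]. We need to know that no other kind occurs.

**Lemma 1 (singular points).** *Let a stationary solution be analytic along a smooth arc of finite length, except at its end point $p\ne0$. Then $W\to0$ there and $x$ has a finite limit $x_p$. As a function of $x$, the field is analytic at $x_p$, with*
$$
\log(\phi/p)=-\tfrac14(x-x_p)^2+O\big((x-x_p)^3\big)\,. \tag{5}
$$

*Proof.* Restrict to a final portion of the arc, where $|\phi|\ge a>0$. The function $P=W+\frac12\phi x$ satisfies $P'=3x-2\phi$. Let $v$ be the running maximum of $|P|$. Wherever $|x|\ge2(v+1)/a$ we have $|W|\ge1$, and so $|x'|\le1$. Hence $|x|\le C(1+v)$ along the arc, and Gronwall's inequality bounds $P$, $x$ and $W$.

Now $(W^2)'=2bW-\phi$ is bounded, so $W$ has a limit. So does $P$, and therefore $x$. If the limit of $W$ were nonzero, Cauchy's theorem for (3) would make $p$ regular. Thus it is zero, and Cauchy's theorem for (4) gives (5). ∎

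It follows that the singular points on a circle of convergence are isolated, and hence finite in number.

### 1.3 The Wilson-Fisher fixed point in $D=3$

By a *Wilson-Fisher potential* we mean a real solution $u_*=u_{\sigma_*}$, with $\sigma_*>0$, which has $\phi_+=\infty$ and $u_*'''>0$ for $\phi>0$. The last condition is the same as $W'<0$. Our statements hold for every such solution, so we will not need uniqueness. Let
$$
I=\left[\tfrac1{13},\tfrac{12}{13}\right].
$$

**Proposition 2 (existence).** *A Wilson-Fisher potential exists, and every one has $\sigma_*\in I$.*

For comparison, the published numerical value is $\sigma_*\approx0.8139$ [7, 8].

*Proof.* Since $W''(0)=2(\sigma-1)$, and $\sigma=1$ gives $W\equiv1$, we need $0<\sigma<1$. Let $S_1$ be the set of these $\sigma$ for which $W'$ vanishes somewhere in $(0,\phi_+)$. Let $S_2$ be the set for which $W'<0$ there and $\phi_+<\infty$.

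By (3), a double zero of $W'$ would force $W\equiv1$. So the zeros are simple and $S_1$ is open. For $\sigma\in S_2$, the function $W(x)$ has a nondegenerate maximum at zero, and has negative slope up to and including its first zero. So $S_2$ is open too. By connectedness it is enough to show that $(0,\frac1{13}]\subset S_2$ and $(\frac{12}{13},1)\subset S_1$.

Let $\sigma\le\frac1{13}$. Since $b_x=\frac52-2W$, there is a maximal interval $0<x<x_1$ on which $b<0<W$. On it $W_x<0$, $s>0$ and $s_x\le-s^2-\frac12$, so that $x_1\le\pi/\sqrt2$.

Suppose that $b(x_1)=0$. Then $\phi(x_1)=\frac54x_1$, and $b_x(x_1)\ge0$ gives $W(x_1)\le\frac54$. Integrating $(W+\phi^2)_x=\frac52xW-\frac12\phi\ge-\frac12\phi(x_1)$, we get
$$
\sigma^{-1}\le\tfrac54+\tfrac{35}{16}x_1^2<13\,,
$$
which is false. Hence $W(x_1)=0$ and $\sigma\in S_2$.

Let now $\frac{12}{13}<\sigma<1$, and suppose that $\sigma\notin S_1$. Regard $Y=1/W$ as a function of $\rho=\phi^2$, so that $Y_\rho>0$. The last equation in (3) becomes
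$$
W''=4\rho W_{\rho\rho}+2W_\rho=2(Y-1)-\rho Y_\rho\,.
$$
Differentiate it in $\rho$, and put $E=12Y_\rho/Y^3-1$. At $\rho=0$ we have $E=12(1-\sigma)/\sigma-1<0$ and $6Y_{\rho\rho}/Y^2=Y_\rho E<0$. While $Y_{\rho\rho}<0$ the function $E$ decreases. At a first zero of $Y_{\rho\rho}$ we would then have
$$
4\rho\,Y_{\rho\rho\rho}/Y^2=Y_\rho E-24\rho\,Y_\rho^3/Y^4<0\,,
$$
which is the wrong sign. So $Y$ is concave in $\rho$, and $\phi_+=\infty$ by Lemma 1.

Moreover $W''$ is increasing, since its $\rho$-derivative is $Y_\rho-\rho Y_{\rho\rho}$. If $W''$ ever became positive, so would $W'$ eventually. Otherwise $W$ is concave and decreasing, and reaches zero. Both cases are impossible, so $\sigma\in S_1$. ∎

## 2. Complex values of the field

### 2.1 Bounds in the disc of convergence

Let $0<\sigma<1$, and write $\phi=re^{i\theta}$ with $0<r<r_0$ and $0\le\theta\le\pi/2$. The function $\log W$ is analytic in the disc and real on both axes. We set $\arg s=\operatorname{Im}\log W-\theta$, which equals $0$ on the real axis and $-\pi/2$ on the imaginary one.

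**Lemma 3 (bounds on the argument).** *We have $r_0^2\le4/[\sigma(1-\sigma)]$. If $\sigma\in I$, then in the quarter disc*
$$
-\tfrac{5\pi}4<\arg s<\tfrac\pi3\,. \tag{6}
$$

*Proof.* We use the first-contact method of Jack and of Miller and Mocanu [15]. Let $\mathcal D=\phi\,\partial_\phi$. Suppose that $f$ is analytic, and that $\operatorname{Im}f$ attains its maximum over a quarter disc at a point of the open arc. The radial derivative and the first two angular derivatives then give
$$
\mathcal Df=i\kappa\,,\qquad\kappa\ge0\,,\qquad\operatorname{Im}\mathcal D^2f\ge0\,. \tag{7}
$$
At a minimum both inequalities are reversed.

Each of the three bounds on $s$ below holds near the origin and on the axes. If it failed, we could therefore apply (7) at the smallest radius where equality is reached. From (3) we have $\mathcal Ds=b-s-\frac1{2s}$, and
$$
\mathcal D^2s=-\Big(1-\frac1{2s^2}\Big)\mathcal Ds+\frac5{2s}-2\phi\,. \tag{8}
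$$
At a point where $\mathcal D\log s=i\kappa$ with $\kappa$ real, and $\arg s=\alpha$, this gives
$$
|s|^2\operatorname{Im}\mathcal D^2\log s=-\kappa\big(|s|^2-\tfrac12\cos2\alpha\big)-\tfrac52\sin2\alpha+2r|s|\sin(\alpha-\theta)\,. \tag{9}
$$

*(a) $\operatorname{Im}s<\frac14$.* For $s=a+ic$ we have $\operatorname{Re}s^{-2}\le1/(8c^2)$, because $(a^2+c^2)^2-8c^2(a^2-c^2)=(a^2-3c^2)^2$. At a contact point $c=\frac14$, so that
$$
\operatorname{Im}\mathcal D^2s=-\kappa\big(1-\tfrac12\operatorname{Re}s^{-2}\big)-\frac5{8|s|^2}-2\operatorname{Im}\phi<0\,.
$$
This contradicts (7).

*(b) $\arg s>-5\pi/4$.* At a contact point $\kappa\le0$. The right side of (9) is $-\kappa|s|^2+\frac52+2r|s|\sin(\frac{3\pi}4-\theta)$, which is positive. This is impossible at a minimum.

*(c) The radius.* The coefficient of $\phi^2$ in $-\log W$ is $\sigma(1-\sigma)$. By (b), for all $r<r_0$,
$$
\sigma(1-\sigma)r^2=-\frac4\pi\int_0^{\pi/2}\operatorname{Im}\log W\,\sin2\theta\,d\theta\le\frac4\pi\int_0^{\pi/2}\Big(\frac{5\pi}4-\theta\Big)\sin2\theta\,d\theta=4\,.
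$$
For $\sigma\in I$ this gives $r_0\le13/\sqrt3$.

*(d) $\arg s<\pi/3$.* Let $r$ be the radius of first contact. In that quarter disc $\pi/3-\arg s$ is bounded, harmonic and nonnegative. It equals $\pi/3$ and $5\pi/6$ on the two straight sides. By the maximum principle it is at least
$$
\tfrac13\arg J+\tfrac56\big(\pi-\arg(J-4)\big)\,,\qquad J=2-\frac{\phi^2}{r^2}-\frac{r^2}{\phi^2}\,,
$$
which takes the same values on those sides and vanishes on the arc. Comparing radial derivatives at the contact point, we find
$$
\kappa\ge\tfrac23\cot\theta+\tfrac53\tan\theta\,.
$$
By (a), $|s|<1/(2\sqrt3)$ at that point. Then (7) and (9) give
$$
2r\sin\Big(\frac\pi3-\theta\Big)\ge\kappa\Big(|s|+\frac1{4|s|}\Big)+\frac{5\sqrt3}{4|s|}\ge\frac{2\kappa}{\sqrt3}+\frac{15}2\,.
$$
The sine is thus positive, and we may replace $r$ by $13/\sqrt3$. Divide by $\cos\theta$, put $a=\tan\theta$, and use $\sqrt{1+a^2}\ge(24+7a)/25$. The result is
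$$
5.8\ge\Big(\frac{21}{10}+\frac{49}{3\sqrt3}\Big)a+\frac4{3\sqrt3\,a}>11.5\,a+\frac{0.76}a\ge2\sqrt{8.74}>5.9\,,
$$
a contradiction. ∎

### 2.2 Rising paths

Fix $\sigma_0\in I$ such that $\phi_+>r_0$. This includes $\sigma_0=\sigma_*$. The singular points on $|\phi|=r_0$ are then not real. We call them $\pm p_1,\dots,\pm p_\ell$, with $\operatorname{Im}p_j>0$ and $\ell\geq1$, and we write $x_j=x_{p_j}$.

By Lemma 1, the closed disc $|\phi|\le r_0$ lifts homeomorphically into the Riemann surface of the function $\phi(x)$. Let $X$ be a thin, simply connected neighborhood of this lift, symmetric under $(x,\phi)\to(-x,-\phi)$. The function $x$ is a local coordinate everywhere on $X$, though it need not be injective. By (5), near $x_j$ the disc is a curvilinear sector of opening $\pi/2$ with horizontal bisector.

A path in $X$ is *rising* if its image under $x$ is polygonal and $\operatorname{Im}x$ strictly increases along it. Such paths will let us follow a WKB solution from the origin to the singular points.

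**Lemma 4 (rising paths).** *Every $p_j$ is reached from the origin by a rising path.*

*Proof.* Let $H$ be the closed upper half disc. We claim that $\operatorname{Im}x$ has no local minimum on $H$ away from the real diameter.

- At interior points this follows from the open mapping theorem.
- At $p_j$ it holds because the sector contains downward directions.
- At a regular point of the arc, a minimum would require $\mathcal Dx=1/s$ to be negative imaginary, so that $s$ is positive imaginary. This is excluded by (6), by continuity, and by the symmetry $s(-\bar\phi)=-\overline{s(\phi)}$.

The end points of rising paths from the origin form an open set $\mathcal A\subset X$. Since $x'>0$ on $[-r_0,r_0]$, all non-real points of $H$ near the diameter are reached by a single rising segment. So the non-real points of $H\setminus\mathcal A$ form a compact set.

If this set is not empty, let $p$ minimize $\operatorname{Im}x$ on it. By the claim, there are points of $H$ arbitrarily close to $p$ with smaller $\operatorname{Im}x$, and these belong to $\mathcal A$. One more rising segment leads from such a point to $p$, a contradiction. ∎

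# Part II: Polynomial truncations

We now turn to the finite systems of $\beta$-functions obtained from (1). We write $[\phi^m]f$ for the coefficient of $\phi^m$ in $f$.

## 3. Expansion around zero field

### 3.1 Fixed points and stability matrices

The truncation of order $N$ inserts $u=\sum_{j=0}^Na_j\phi^{2j}$ in (1) and discards the higher powers. The stationary equation at order $\phi^{2j}$ determines $a_{j+1}$. Hence the truncated fixed points, real or complex, are the Taylor polynomials of those $u_\sigma$ for which
$$
a_{N+1}(\sigma)=0\,. \tag{10}
$$

The linearized flow is $\partial_th=-Lh$, where by (3)
$$
L=W^2\partial_\phi^2-\tfrac12\phi\,\partial_\phi+3=\partial_x^2-b\,\partial_x+3\,. \tag{11}
$$
We leave out the vacuum energy. For any $\sigma\neq0$, define the $N\times N$ matrix $M_N(\sigma)$ with entries
$$
M_{ij}=[\phi^{2i}]\,L\phi^{2j}=2j(2j-1)\,[\phi^{2(i-j+1)}]W^2+(3-j)\,\delta_{ij}\,,\qquad1\le i,j\le N\,. \tag{12}
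$$
When (10) holds, $-M_N(\sigma)$ is the Jacobian of the truncated $\beta$-functions. An eigenvalue $y$ of $M_N$ is *relevant* if $\operatorname{Re}y>0$, and if there is only one, the estimate for $\nu$ is $1/y$. Eigenvalues are counted with multiplicity.

**Theorem 5 (spurious relevant directions).** *Let $u_{\sigma_*}$ be a Wilson-Fisher potential. There are $\varepsilon,c>0$ and $N_0$ such that, for all $N\ge N_0$ and all complex $\sigma$ with $|\sigma-\sigma_*|<\varepsilon$, the matrix $M_N(\sigma)$ has at least $cN$ eigenvalues with*
$$
\operatorname{Re}y\ge cN^2\,,\qquad|\operatorname{Im}y|\ge cN^2\,.
$$

In particular, truncated fixed points with one relevant direction eventually stay at a distance at least $\varepsilon$ from $\sigma_*$. Since (10) is not assumed, setting $a_{N+1}$ to its exact value instead of zero does not help.

The second theorem describes what such fixed points can converge to.

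**Theorem 6 (limits are singular).** *Suppose that, along a sequence of orders $N\to\infty$, we have $\sigma_N\to\sigma_0\in I$ and $M_N(\sigma_N)$ has $o(N)$ relevant eigenvalues. Then $\phi_+=r_0\le13/\sqrt3$ for $u_{\sigma_0}$. Thus $u_{\sigma_0}''$ diverges at a finite real field.*

**Exercise (low orders).** Find the solutions of (10) in $(0,1)$ for $N=2$ and $N=3$. (Answer: $\sigma=12/13$, which is the value $\tilde m^2\approx-0.0769$ of [1], and $\sigma=6/7$.)

### 3.2 Heuristic

Before the proofs, let us describe the mechanism. The traces of powers of $M_N$ determine $\det(y-M_N)$ for $y\gg N^2$. If no eigenvalues lay in the way, this expression could be continued down the positive $y$ axis. Decreasing $y$ turns out to correspond to increasing the real field, and if the potential is regular for all real fields the rescaled determinant ends up smaller than any exponential in $N$.

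On the other hand, the determinant is a Taylor coefficient of a function with finite radius of convergence, so it should be only exponentially small. Eigenvalues must therefore block the way. The delicate point is to exclude cancellations among the singular points, since (10) imposes just such a cancellation on $u_\sigma$ itself.

### 3.3 The distribution of the eigenvalues

Until the end of Section 3, we take $\sigma_0\in I$ with $\phi_+>r_0$, and $\sigma_N\to\sigma_0$ along a sequence of orders. Put $n=2N+2$, and let $\mu_N$ be the probability measure that counts the eigenvalues of $M_N(\sigma_N)/n^2$.

Conjugate this matrix by $\operatorname{diag}(r^{2i})$ with a fixed $r<r_0$. By (12) its absolute row sums become uniformly bounded. So all the $\mu_N$ are supported in one compact set, and after passing to a subsequence they converge weakly to a measure $\mu$. Define
$$
U(\tau)=1+\log\sigma_0+\tfrac12\int\log|\tau^2-z|\,d\mu(z)\,. \tag{13}
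$$

**Lemma 7 (small fields).** *For small $\phi>0$, with $s$ and $x$ evaluated on $u_{\sigma_0}$,*
$$
U'(s)=\int\frac{s\,d\mu(z)}{s^2-z}=x\,,\qquad U(s)=sx-\log\phi\,. \tag{14}
$$

*Proof.* We compute moments, following Kac, Murdock and Szegő [16]. Since $M_{ij}=0$ for $j>i+1$, only indices within $m$ of $i$ contribute to $(M_N^m)_{ii}$. For $m<i\le N-m$ this entry is $(2i)^{2m}\big([\phi^{2m}]W^{2m}+O(1/i)\big)$. The other $2m$ diagonal entries are $O(N^{2m})$. Summing over $i$, we obtain
$$
\int z^m\,d\mu=\frac{[\phi^{2m}]W^{2m}}{2m+1}\,.
$$
Next apply Lagrange's inversion formula to $\phi=W(\phi)/s$. As $x'=1/W$ and $W$ is even,
$$
x=\sum_{j\ge1}\frac{s^{-j}}j\,[\phi^{j-1}]W^{j-1}=\sum_{m\ge0}s^{-2m-1}\int z^m\,d\mu\,.
$$
This is the first identity. Since $sx'=1/\phi$, it shows that $U(s)-sx+\log\phi$ is constant. As $\phi\to0$ we have $sx\to1$ and $\sigma_0s\phi\to1$, so the constant is zero. ∎

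### 3.4 A lower bound on the determinant

Let $h=\frac12\phi^2+\sum_{j\ge2}h_j\phi^{2j}$ solve $(L-y)h=\text{const}$. For a matrix with $M_{ij}=0$ when $j>i+1$, the recursion for $h_j$ computes the characteristic polynomial:
$$
\det(y-M_N)=2h_{N+1}\prod_{i=1}^NM_{i,i+1}=n!\,\sigma^{-2N}h_{N+1}\,.
$$
By (11), $q=\sigma^2h_x$ is the solution of
$$
q_{xx}-(bq)_x+(3-y)\,q=0\,,\qquad q(0)=0\,,\quad q_x(0)=1\,. \tag{15}
$$
Since $n\,h_{N+1}$ is the residue of $\phi^{-n}dh$ at the origin,
$$
\det(y-M_N)=(n-1)!\,\sigma^{-n}Z_N(y)\,,\qquad Z_N(y)=\frac1{2\pi i}\oint q\,\phi^{-n}\,dx\,. \tag{16}
$$

**Lemma 8 (absence of cancellations).** $U(0)\ge-\log r_0$.

*Proof.* Shrink $X$ slightly. For $\sigma$ near $\sigma_0$, the solution $\phi$ of (4) is then holomorphic on $X$, depends continuously on $\sigma$, and vanishes only at the origin. We evaluate $Z_N$ at $\sigma=\sigma_N$ and $y=\lambda^2$, where $\lambda=n\tau$ and $\tau$ is small and fixed.

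*The contour.* By (5), $|\phi|$ increases as we leave $x_j$ vertically. Push the circle $|\phi|=r_0$ outwards in $X$, keeping it through the singular points. This gives a symmetric contour made of short vertical segments centered at $\pm x_j$, and of arcs on which $|\phi|\ge r_0e^\delta$ for some $\delta>0$. The last inequality can be assumed for all $\sigma$ near $\sigma_0$.

By Gronwall's inequality $|q|\le Ce^{C|\lambda|}$, so the arcs contribute at most
$$
C\exp\big[n(-\log r_0-\delta+C|\tau|)\big]\,. \tag{17}
$$
By parity, the segments at $x_j$ and $-x_j$ give equal contributions.

*The solution near $x_j$.* Put $B=\int_0b\,dx$ and $q=e^{B/2}\chi$. Then $\chi_{xx}=(\lambda^2+Q)\chi$, with $Q=\frac14b^2+\frac12b_x-3$. The function $w=2\lambda e^{-\lambda x}\chi$ obeys
$$
w(x)=1-e^{-2\lambda x}+\frac1{2\lambda}\int_0^x\big(1-e^{-2\lambda(x-\tilde x)}\big)\,Q(\tilde x)\,w(\tilde x)\,d\tilde x\,.
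$$
We integrate along the paths of Lemma 4, varying the last edge so as to cover a small disc about each $x_j$. The vertical segments are taken short enough to lie inside these discs.

If $\tau$ lies in a narrow enough open sector $\Sigma$ about the negative imaginary axis, $\operatorname{Re}(\lambda x)$ increases along all these paths. The kernel is then bounded, and uniformly on the discs
$$
q=\frac{e^{B/2+\lambda x}}{2\lambda}\,\big(1+O(1/|\lambda|)\big)\,. \tag{18}
$$

*The saddle points.* By (18), the phase in (16) is $n(\tau x-\log\phi)$. Its critical points are the solutions of $s(x)=\tau$. At $x_j$ we have $s=0$ and $s_x=-\frac12$. So for small $\tau$ and $\sigma$ near $\sigma_0$ there is one nondegenerate critical point nearby.

At $\sigma=\sigma_0$, call this point $x_j(\tau)$ and call $\Phi_j(\tau)$ the value of $\tau x-\log\phi$ there. Both are analytic near $\tau=0$, and
$$
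\Phi_j'(\tau)=x_j(\tau)\,,\qquad\operatorname{Re}\Phi_j(0)=-\log r_0\,.
$$
Translate each segment so that it passes through its critical point; the short connecting pieces obey (17). Since the amplitude in (18) does not vanish, Laplace's method shows that the $j$-th segment contributes a term of modulus $\exp[n\operatorname{Re}\Phi_j(\tau)+o(n)]$.

*One saddle point dominates.* The functions $x_j(\tau)$ are pairwise distinct. Indeed, if two coincided, so would the inverse germs $s(x)$. The last equation in (4) determines $b$ from $s$, and hence determines $\phi$. The two singular points would then be equal.

Therefore $\operatorname{Re}(\Phi_i-\Phi_j)$ is a nonconstant harmonic function for $i\ne j$. We can choose arbitrarily small $\tau\in\Sigma$ at which all the $\operatorname{Re}\Phi_j(\tau)$ differ. For such $\tau$ one term exponentially dominates the others and (17), so that
$$
\lim\frac1n\log|Z_N(n^2\tau^2)|=\max_j\operatorname{Re}\Phi_j(\tau)=-\log r_0+O(|\tau|)\,.
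$$
By (16) and Stirling's formula, the left side is the limit of (13) with $\mu_N$ in place of $\mu$. The logarithm is upper semicontinuous, so this limit is at most $U(\tau)$. Finally $U$ is itself upper semicontinuous, and letting $\tau\to0$ proves the lemma. ∎

**Exercise (the determinant).** Check (16) for $N=1$. (Answer: both sides equal $y-6+4/\sigma$.)

### 3.5 Counting the relevant directions

We now show that
$$
\mu\{\operatorname{Re}z>0\}>0\,. \tag{19}
$$
Suppose not. Then $U$ is real-analytic on $(0,\infty)$. Also $U(\tau)\ge U(0)$ there, because $|\tau^2-z|\ge|z|$ on the support of $\mu$. Since $s>0$ on $(0,\phi_+)$, the identities (14) extend analytically to that whole interval. As $x$ is strictly increasing and $U'(s)=x$, the function $s$ is injective, and hence decreasing.

Moreover $s\to0$ as $\phi\to\phi_+$. If $\phi_+<\infty$, this is Lemma 1. If $\phi_+=\infty$ and $s$ had a positive limit, we would have $x=O(\log\phi)$. Then $W'\le b\to-\infty$, which contradicts $W>0$.

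Now fix $\psi\in(r_0,\phi_+)$. For $\phi>\psi$, the monotonicity of $s$ and the identity $sx'=1/\phi$ give $s(\phi)\,(x(\phi)-x(\psi))\le\log(\phi/\psi)$. By (14),
$$
U(0)\le U(s(\phi))\le s(\phi)\,x(\psi)-\log\psi\,.
$$
Letting $\phi\to\phi_+$, we get $U(0)\le-\log\psi<-\log r_0$. This contradicts Lemma 8 and proves (19).

*Proof of Theorem 6.* If $\phi_+>r_0$, then (19) shows that a positive fraction of the eigenvalues are relevant along a subsequence. So $\phi_+=r_0$, and Lemmas 1 and 3 give the rest. ∎

*Proof of Theorem 5.* If the theorem fails, it fails for $c=\varepsilon=1/m$ and $N_0=m$, for every $m$. This produces a sequence $\sigma_N\to\sigma_*$ whose limit measure $\mu$ gives no mass to $\{\operatorname{Re}z>0,\ \operatorname{Im}z\ne0\}$.

For $u_*$ we have $s'<0$, and $s$ maps $(0,\infty)$ onto itself. So $x/s$, regarded as a function $g$ of $z=s^2$, is analytic in a complex neighborhood of the positive axis. By (14), $g$ equals the Cauchy transform of $\mu$ for large $z$. By continuation, it does so on both sides of the entire positive axis.

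The Cauchy transform thus has no jump there, and Stieltjes' inversion formula gives $\mu((0,\infty))=0$. This contradicts (19). ∎

## 4. Further results

### 4.1 Other fixed points

The sign argument of [5] can now be made rigorous for the optimized flow.

**Proposition 9 (non-uniqueness).** *For every real $\sigma_1$ close enough to $\sigma_*$, there are infinitely many orders $N$ at which (10) has a root in $(0,\sigma_1)$ and another in $(\sigma_1,1)$.*

In particular, neither the smallest nor the largest root in $(0,1)$ converges to $\sigma_*$.

*Proof.* By continuous dependence and Lemma 3, $r_0<\phi_+$ at $\sigma_1$. By Pringsheim's theorem, $a_{N+1}(\sigma_1)<0$ for infinitely many $N$. It remains to show that, for each $N\ge4$, $a_{N+1}$ is positive near both ends of $(0,1)$.

As $\sigma\to0$, (3) shows that $\sigma W(\phi/\sqrt\sigma)\to1-\phi^2$ near the origin. So each even Taylor coefficient of $1/W$ is positive for small $\sigma$.

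For $\sigma=1-\epsilon$ we have $u''=-\epsilon(1-\phi^2+\phi^4/12)+O(\epsilon^2)$. For $j\geq1$, the stationary equation reads
$$
(2j+2)(2j+1)\,a_{j+1}=(j-3)\,a_j+[\phi^{2j}](u'')^2+O(\epsilon^3)\,.
$$
To leading order this gives $a_4=-\epsilon^2/336$ and $90a_5=\epsilon^2/252$. All later coefficients are, to leading order, positive multiples of $\epsilon^2$. ∎

### 4.2 Expansion around a nonzero field

A natural remedy is to move the expansion point [6]. Fix $\rho_0>0$, put $\xi=\phi^2-\rho_0$, and truncate to $u=\sum_{j=0}^Na_j\xi^j$. Local stationary solutions are now labeled by $(a_1,a_2)$, and need not be even in $\phi$. The truncated fixed points are those with $a_{N+1}=a_{N+2}=0$. The stability matrix has entries $M_{ij}=[\xi^i]L\xi^j$ for $1\le i,j\le N$.

**Theorem 10 (other expansion points).** *Fix a Wilson-Fisher potential $u_*$. For all but countably many $\rho_0>0$, there are $\varepsilon,c>0$ and $N_0$ with the following property. Every truncated fixed point of order $N\ge N_0$, whose $(a_1,a_2)$ is within $\varepsilon$ of that of $u_*$, has at least $cN$ eigenvalues with $\operatorname{Re}y\ge cN^2$.*

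*Proof. The choice of $\rho_0$.* On the imaginary axis $\phi=iv$, equation (3) reads $W_{vv}=2-2/W-vW_v/(2W^2)$. Since $W(0)>1$, the derivative $W_v$ starts positive and cannot have a first zero. So $W>1$ there, and by Lemma 1 $u_*$ is analytic for all real $\xi$. Its radius of convergence $R$ in $\xi$ is finite by Lemma 3. The singular points on $|\xi|=R$ are $\xi=p^2-\rho_0$, with $p^2$ not real and $p$ as in Lemma 1.

Take $y=\frac52$. By (4), $W$ then solves the differential equation in (15). It is even, and so independent of $q$. Since $W(p)=0$, it follows that $q(p)\ne0$.

The zeros of $W$ on the universal cover of the Riemann surface of $\phi(x)$ are countable. Among them consider those with $p^2$ not real, and exclude every $\rho_0$ for which one of the following holds:

- it is equidistant from two values $p^2$ that are neither equal nor conjugate;
- it is equidistant from $0$ and a value $p^2$;
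- one of the numbers $\omega=2p\,q(p)/(p^2-\rho_0)$ is real.

Each instance excludes at most one point. For the remaining $\rho_0$ we have $R\ne\rho_0$. There are exactly two singular points $\xi_1$ and $\xi_2=\bar\xi_1$ on the circle, and they have $\omega_1\ne\omega_2$.

*The coefficients.* Suppose that the theorem fails for such a $\rho_0$. Then there is a sequence of truncated fixed points approaching $u_*$ for which any limit distribution $\mu$ of the eigenvalues of $M_N/N^2$ lies in $\operatorname{Re}z\le0$.

By continuous dependence, in the variable $x$ near the singular points, these solutions are analytic in a disc of radius slightly larger than $R$, cut radially from their branch points $\xi_{1,2}$. If $\rho_0<R$ there is a third cut, starting at $\xi=-\rho_0$. The jump across it is twice the part of $u$ that is odd in $\phi$. This part is $O(e)$, where $e=u'(0)$.

We apply singularity analysis [17], uniformly along the sequence. The first singular term of $u$ at $\xi_j$ is a nonzero multiple of $(1-\xi/\xi_j)^{3/2}$. Hence
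$$
a_m=e\,S\,\big(1+O(1/m)\big)+T_1+T_2+O(T/m)\,,
$$
where
$$
S=\gamma_0\,m^{-3/2}(-\rho_0)^{-m}\,,\qquad T_j=\gamma_j\,m^{-5/2}\xi_j^{-m}\,,\qquad T=|T_1|+|T_2|\,.
$$
The constants $\gamma_j$ have nonzero limits. From now on $m=N+1$.

If $R<\rho_0$, the term with $S$ is absent. The conditions $a_m=a_{m+1}=0$ then make both $T_1+T_2$ and $T_1/\xi_1+T_2/\xi_2$ of order $T/m$. This is impossible, so $R>\rho_0$.

Write $f_m=[\xi^m]f$ and $\Lambda f=f_{m+1}+f_m/\rho_0$, and put $t_j=(\xi_j^{-1}+\rho_0^{-1})T_j$. From $a_m=0$ we get $eS=O(T)$. From $\Lambda u=0$ we then get $t_1+t_2=O(T/m)$. In particular $|t_1|$ is comparable to $T$.

*The determinant.* Let $h$ and $g$ solve $(L-\frac52)f=\text{const}$, with $(f'(0),f''(0))$ equal to $(0,W(0)^{-2})$ and $(1,0)$ respectively. For $u_*$ this gives $h_x=q$. Along the sequence we set $\omega_j=2p_jh_x(p_j)/\xi_j$, which tends to the value defined above.

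At $\xi_j$, the function $h$ has the same leading singular term as $\omega_j\xi_j\,\partial_\xi u$, namely $h_x(p_j)(x-x_j)$. Its odd part is $O(e)$. Since $T/|S|$ is exponentially small, we obtain
$$
h_m=O(mT)\,,\qquad\Lambda h=m(\omega_1-\omega_2)\,t_1+O(T)\,,
$$
$$
g_m=S\,\big(1+O(1/m)\big)\,,\qquad\Lambda g=O(S/m)\,.
$$
Thus $h_mg_{m+1}-g_mh_{m+1}=h_m\Lambda g-g_m\Lambda h$ has modulus comparable to $mT|S|$, which is at least $e^{-CN}$.

Put $A=d\xi/dx=2\phi W$, so that the leading term of $L$ is $A^2\partial_\xi^2$. The first $N$ rows of $L-\frac52$ form an $N\times(N+2)$ matrix, whose kernel is spanned by the coefficients of $h$ and $g$. Its maximal minors are proportional to the complementary minors of this basis. The one on the last $N$ columns is triangular. Therefore
$$
\big|\det(\tfrac52-M_N)\big|=\frac{|h_mg_{m+1}-g_mh_{m+1}|}{|h_1g_2-g_1h_2|}\prod_{i=1}^N(i+1)(i+2)\,|A|^2_{\xi=0}\ \ge\ N^{2N}e^{-CN}\,.
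$$
As in Section 3.3, the rescaled eigenvalues are bounded and a limit $\mu$ exists along a subsequence. Put $V(\tau)=\frac12\int\log|\tau^2-z|\,d\mu$. By upper semicontinuity, the last bound gives $V(0)>-\infty$.

*The contradiction.* The computation of Lemma 7, now with two superdiagonals, gives $\int z^jd\mu=[\xi^{2j}]A^{2j}/(2j+1)$. Lagrange's formula then gives, for large $\tau>0$,
$$
2V'(\tau)=x_+(\tau)-x_-(\tau)\,,
$$
where $x_\pm(\tau)$ is the value of $x$ at the small solution of $A(\xi)/\xi=\pm\tau$.

For $\xi>0$ the function $A/\xi$ has negative derivative and decreases from $\infty$ to $0$. So $x_+$ is analytic on $(0,\infty)$. So is $V$, by our assumption on $\mu$, and hence $x_-$ continues to $(0,\infty)$. The identity $x_-(-A/\xi)=x$ extends to all $-\rho_0<\xi<0$, where $-A/\xi$ takes every positive value. Consequently $x_-\le x_0$, the value of $x$ at $\xi=0$. Since $V(\tau)\ge V(0)$ for $\tau>0$,
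$$
2\big(V(1)-V(0)\big)\ge\int_0^1\big(x_+(\tau)-x_0\big)\,d\tau=\int_{\xi>0}\min(A/\xi,1)\,dx\,.
$$
The last integral diverges, because $(A/\xi)\,dx=d\xi/\xi$. This contradicts $V(0)>-\infty$. ∎

Let us close with some comments on the scope of these results. Our constants are not explicit, and there is no conflict with the excellent accuracy found at moderate orders in [1, 7]. We have not shown that truncated fixed points actually accumulate at $\sigma_*$. Nor have we excluded that one of the many relevant eigenvalues of $M_N(\sigma_*)$ stays close to $1/\nu$. The expansion around the *running* minimum has a different stability matrix and is not covered, and neither are other regulators.

What the theorems do establish concerns the usual way of identifying the physical solution, which is to follow the truncated fixed point with a single relevant direction. For the truncations treated here, this procedure cannot converge to the Wilson-Fisher fixed point, even with the optimized regulator.
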